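\documentclass[oneside,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}

\title[A short proof of the absence of the Efimov effect]{A short proof of the absence of the Efimov effect\\ in dimensions one and two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barth, Bitter and Vugalter that there is no Efimov effect for $N\ge4$ particles on the line or $N\ge5$ particles in the plane. We also reprove their result that a virtual level of $N\ge3$ particles on the line, or $N\ge4$ particles in the plane, is a simple eigenvalue. Both theorems follow from a Hardy inequality at infinity, proved by scaling, and a weighted inequality derived from it by one application of the IMS formula. The proof of the first theorem does not use zero-energy solutions.
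\end{abstract}

\maketitle

\section{Introduction}

Efimov \cite{Efimov} observed that three particles in $\R^3$ with short-range forces can have infinitely many bound states although no pair is bound. The cause is a virtual level of the pairs: their Hamiltonians are non-negative, but cease to be so when the kinetic energy is reduced by any amount. Yafaev \cite{Yafaev} proved the effect, and Sobolev \cite{Sobolev} established the asymptotics of the eigenvalues.

Vugalter and Zhislin \cite{VZ} showed that the effect disappears when the virtual levels are eigenvalues rather than resonances. Its absence for $N\ge4$ particles in $\R^3$ was proved by Gridnev \cite{Gridnev}, and under weaker assumptions by Barth, Bitter and Vugalter \cite{BBV0}. In \cite{BBV} the latter authors treated $N\ge4$ particles on the line and $N\ge5$ particles in the plane. Their methods have since been applied to confined particles \cite{HSV}. Four particles in the plane with purely three-body forces do exhibit an Efimov effect, as Rau and Schulz \cite{RauSchulz} recently proved.

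We give new proofs of the two main theorems of \cite{BBV}. Theorem \ref{thm:virtual} below is their Theorem 3.2 on virtual levels, and Theorem \ref{thm:main} is their Theorem 5.1 on the absence of the Efimov effect, with form bounded instead of operator bounded potentials. The separate results on three particles in Sections 4 and 6 of \cite{BBV} are not treated here.

The proof in \cite{BBV} has three stages. First, a Hardy inequality at infinity is obtained by removing the cones of all cluster decompositions, order by order, with specially constructed cut-offs. Second, the zero-energy eigenfunction of a subsystem is constructed, together with its decay and a gap estimate. Third, trial functions are decomposed along this eigenfunction, and the non-orthogonal parts are controlled by a lemma from \cite{VZ}.

We replace the first stage by a compactness argument, for which an arbitrary partition of unity is good enough (Lemma \ref{lem:infinity}). The other two stages are replaced by the following inequality for the quadratic form $h_C$ of an $(N-1)$-particle subsystem: for some $\beta>1$,
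\begin{equation}\label{eq:key}
h_C[f]\ge c\int_{|q|\ge r}\frac{|f|^2}{|q|^2}\dd q-Mr^{-2\beta}\|f\|^2\qquad\text{for all $f$ and all $r>0$.}
\end{equation}
It holds whether or not the subsystem has a virtual level, and its proof takes a few lines (Lemma \ref{lem:weight}). We take $r$ proportional to the distance of the last particle. The first term then pays for the localization error, and the second is a short-range potential.

Several ingredients are borrowed. The plan of starting from a Hardy inequality at infinity is that of \cite{BBV0,BBV}, and the relevant Hardy constant was identified in \cite{BBV}. Cut-offs with a small localization error were used in \cite{VZ}, and the finiteness criterion is Zhislin's \cite{Zhislin}. Bounded approximations of a growing weight go back to Agmon \cite{Agmon} and were applied to eigenfunctions at a threshold in \cite{BBV0,HJL}. The compactness argument is a lower bound in the style of $\Gamma$-convergence \cite{DalMaso}. To our knowledge, the new points are the use of such an argument here, and the use of Agmon's weight as a partition of unity to obtain \eqref{eq:key}.

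Section \ref{sec:virtual} contains the two lemmas and the theorem on virtual levels. Section \ref{sec:efimov}, which needs only the lemmas, proves the absence of the Efimov effect. Two appendices supply elementary facts.

\section{Virtual levels of particles on the line and in the plane}\label{sec:virtual}

\subsection{Notation and assumptions}
Consider $N\ge3$ particles in $\R^d$, $d\in\{1,2\}$, with masses $m_i>0$. The configuration space in the center-of-mass frame is
\[
X=\Big\{x\in\R^{dN}:\sum_i m_ix_i=0\Big\},\qquad |x|^2=\sum_i m_i|x_i|^2 .
\]
Gradients, integrals and orthogonality in $X$ refer to this Euclidean structure. The pair potentials $V_{ij}$ are real and not zero almost everywhere. We assume that for every $\varepsilon>0$
\begin{equation}\label{eq:form}
\int|V_{ij}||f|^2\le\varepsilon\|\nabla f\|^2+M_\varepsilon\|f\|^2,\qquad f\in H^1(\R^d),
\end{equation}
and that for some $A,M,\nu>0$
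\begin{equation}\label{eq:decay}
|V_{ij}(y)|\le M|y|^{-2-\nu},\qquad |y|\ge A.
\end{equation}
Put $V(x)=\sum_{i<j}V_{ij}(x_i-x_j)$. The Hamiltonian $H=-\Delta+V$ is defined by the form
\[
h[u]=\|\nabla u\|^2+\int V|u|^2,\qquad u\in H^1(X),
\]
and $h(u,v)$ is the associated bilinear form. It suffices to consider real functions. The letter $M$ denotes constants which may change from line to line.

We use the IMS formula \cite[Section 3.1]{CFKS}: if $\chi_j$ are Lipschitz functions with $\sum_j\chi_j^2=1$ near the support of $u$, then
\begin{equation}\label{eq:IMS}
h[u]=\sum_jh[\chi_ju]-\int\sum_j|\nabla\chi_j|^2u^2 .
\end{equation}
The sums may be replaced by integrals over a parameter. For the pair $\cos\theta,\sin\theta$ the error term is $\int|\nabla\theta|^2u^2$.

\subsubsection*{Clusters}
For a cluster $C\subset\{1,\dots,N\}$ let $X_C=\{x\in X:x_i=0\text{ for }i\notin C\}$. Its orthogonal complement $X_C^\perp$ consists of the configurations in which all particles of $C$ coincide. Disjoint clusters have orthogonal spaces $X_C$. The sum $V_C$ of the interactions within $C$ depends only on the component of $x$ in $X_C$. We write $H_C=-\Delta+V_C$ for the cluster Hamiltonian in $L^2(X_C)$ and $h_C$ for its form.

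We call $C$ \emph{subcritical} if $|C|=1$ or if $h_C[f]\ge\varepsilon\|\nabla f\|^2$ for some $\varepsilon>0$ and all $f$. A point $x\in X$ is \emph{regular} if every cluster whose particles coincide at $x$ is subcritical. The regular points form an open set.

\begin{df}[\cite{BBV}]
The operator $H$ has a \emph{virtual level at zero} if $H\ge0$, $\inf\sigma(H+\varepsilon\Delta)<0$ for all $\varepsilon\in(0,1)$, and
\begin{equation}\label{eq:ess}
\inf\ess(H+\varepsilon\Delta)=0\qquad\text{for some }\varepsilon\in(0,1).
\end{equation}
\end{df}

\begin{rem}
Condition \eqref{eq:ess} implies that every proper cluster $C$ is subcritical. This is the easy half of the HVZ theorem. Indeed, take $f\in C_c^\infty(X_C)$ and $g\in C_c^\infty(X_C^\perp)$ with $\|g\|=1$. Translate $f\otimes g$ to infinity in a direction at which only the particles of $C$ coincide. By \eqref{eq:decay} and \eqref{eq:ess},
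\[
h_C[f]-\varepsilon\|\nabla f\|^2+\|f\|^2\|\nabla g\|^2\ge0,
\]
and $\|\nabla g\|$ can be made arbitrarily small. Similarly, Weyl sequences in which all particles are far apart show that $[0,\infty)\subset\ess(H)$ always holds.
\end{rem}

\subsection{Statement of the result on virtual levels}
Let $\Omega=\{x\in X:x_i\ne x_j\text{ for all }i\neq j\}$ and
\[
\mu=\inf_{0\ne v\in C_c^\infty(\Omega)}\frac{\|\nabla v\|}{\||x|^{-1}v\|}.
\]
The corresponding objects for a cluster are denoted by $\Omega_C$ and $\mu_C$. After a dilation, each such $v$ is admissible in the definition of the constant $\tilde C_H(X_0)$ of \cite{BBV}, so $\mu\ge\tilde C_H(X_0)$. By Lemma \ref{lem:hardy}, we have $\mu>1$ if $d=1$, $N\ge3$ or $d=2$, $N\ge4$.

\begin{thm}[Virtual levels are eigenvalues]\label{thm:virtual}
Suppose that $\mu>1$ and that $H$ has a virtual level at zero.
\begin{enumerate}
\item[\textbf{(i)}] Zero is a simple eigenvalue of $H$. For every $0\le\alpha<\mu$ its eigenfunction $\varphi_0$ satisfies
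\[
\nabla(|x|^\alpha\varphi_0)\in L^2(X),\qquad(1+|x|)^{\alpha-1}\varphi_0\in L^2(X).
\]
\item[\textbf{(ii)}] There is $\delta_0>0$ such that $h[u]\ge\delta_0\|\nabla u\|^2$ for all $u\in H^1(X)$ with $\langle\nabla u,\nabla\varphi_0\rangle=0$.
\end{enumerate}
\end{thm}

\subsection{Auxiliary results}
The first lemma transfers Hardy inequalities from the Dirichlet Laplacian on $\Omega$ to $H$ near infinity. For $\Gamma=X$ and $\rho=|x|$ it corresponds to \cite[Lemma 3.11]{BBV}.

\begin{lem}[Hardy inequality at infinity]\label{lem:infinity}
Assume that $h_C\ge0$ for all pairs $C$. Let $\rho:X\to\R$ be continuous and positively homogeneous of degree one, with $0\le\rho\le|x|$. Suppose that for some $a>0$
\begin{equation}\label{eq:freehardy}
\|\nabla v\|\ge a\|v/\rho\|,\qquad v\in C_c^\infty(\Omega).
\end{equation}
Let $\Gamma\subset X$ be a closed cone whose non-zero points are regular and satisfy $\rho>0$. Then for every $0<\alpha<a$ there is $R>0$ such that
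\[
h[u]\ge\alpha^2\|u/\rho\|^2
\]
for all $u\in H^1(X)$ supported in $\Gamma\cap\{|x|\ge R\}$.
\end{lem}

\begin{proof}
\emph{Step 1: reduction to a compact set.}
Fix $b\in(\alpha,a)$. For large $L$ there is $\chi\in C_c^\infty(-L,L)$ with $\|\chi\|=1$ and $\|\chi'\|^2\le b^2-\alpha^2$. Put $u_s=\chi(\ln|x|-s)u$. By \eqref{eq:IMS} and $\rho\le|x|$,
\[
h[u]-\alpha^2\|u/\rho\|^2\ge\int_\R\big(h[u_s]-b^2\|u_s/\rho\|^2\big)\dd s .
\]
Only $s>\ln R-L$ contribute. We rescale by $t=e^s$ and set
\[
h_t[u]=\|\nabla u\|^2+\int t^2V(tx)u^2,\qquad K=\Gamma\cap\{e^{-L}\le|x|\le e^L\}.
\]
It then suffices to show that for all large $t$
\begin{equation}\label{eq:claim}
h_t[u]\ge b^2\|u/\rho\|^2\qquad\text{if $u$ is supported in $K$.}
\end{equation}

\emph{Step 2: a rough lower bound.}
Fix a bounded open set $U\supset K$ whose closure consists of regular points with $\rho>0$. There are $\varepsilon,M>0$ such that for all large $t$
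\begin{equation}\label{eq:rough}
h_t[u]\ge\varepsilon\|\nabla u\|^2-M\|u\|^2,\qquad u\in H_0^1(U).
\end{equation}
To see this, take $y\in\overline U$ and group the particles according to their positions at $y$. On a small ball around $y$ different groups stay apart, so their rescaled interactions are uniformly $O(t^{-\nu})$ by \eqref{eq:decay}. The groups are subcritical, with constants unchanged by scaling, and their spaces $X_C$ are mutually orthogonal. Hence \eqref{eq:rough} holds for functions supported in this ball. Cover $\overline U$ by finitely many such balls and apply \eqref{eq:IMS} with a subordinate partition of unity.

\emph{Step 3: the limit function.}
If \eqref{eq:claim} fails, there are $t=t_n\to\infty$ and $u_n$ supported in $K$ with $\|u_n/\rho\|=1$ and $h_t[u_n]<b^2$. By \eqref{eq:rough} the $u_n$ are bounded in $H^1$. Along a subsequence they converge to some $u$, weakly in $H^1$ and strongly in $L^2$. In particular, $\|u/\rho\|=1$.

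We claim that $u\in H_0^1(\Omega)$. For $d=2$ this is automatic, because subspaces of codimension two have zero capacity. For $d=1$ we must show that $u$ has trace zero on the hyperplane $X_C^\perp$ for each pair $C$. Since $V_C\ne0$, there is a test function $g$ on the line $X_C$ with $\int V_Cg=1$. For $f\in H^1(X_C)$ we have
\[
f(0)=h_C(f,g)-\int f'g'-\int V_Cg\,(f-f(0)).
\]
The Cauchy--Schwarz inequality for $h_C\ge0$ and the bound $|f(y)-f(0)|\le|y|^{1/2}\|f'\|$ give
\[
f(0)^2\le M\big(\|f'\|^2+h_C[f]\big).
\]
(A similar bound appears in \cite[Appendix B]{BBV}.) Rescaling and integrating over $X_C^\perp$, we get
\[
t\int_{X_C^\perp}u_n^2\le M\big(2\|\nabla u_n\|^2+P_C\big),\qquad P_C=\int t^2V_C(tx)u_n^2 .
\]
Each $P_C$ is at least $-\|\nabla u_n\|^2$, and their sum over all pairs is at most $b^2$. So each $P_C$ is bounded, and the traces of $u_n$ tend to zero. The trace map is weakly continuous, which proves the claim.

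\emph{Step 4: lower semicontinuity.}
As $u\in H_0^1(\Omega)$ is supported in $K$, it is an $H^1$-limit of functions $v\in C_c^\infty(U\cap\Omega)$. Thus $\|\nabla u\|\ge a$ by \eqref{eq:freehardy}. For a fixed such $v$, \eqref{eq:rough} yields
\[
h_t[u_n]=h_t[u_n-v]+2h_t(u_n,v)-h_t[v]\ge-M\|u_n-v\|^2+2h_t(u_n,v)-h_t[v].
\]
On the support of $v$ the potential $t^2V(tx)$ tends to zero uniformly. Hence
\[
b^2\ge-M\|u-v\|^2+2\langle\nabla u,\nabla v\rangle-\|\nabla v\|^2 .
\]
Letting $v\to u$ gives $b^2\ge\|\nabla u\|^2\ge a^2$, a contradiction.
\end{proof}

The second lemma removes the restriction on the support when $H\ge0$. We write $\|u\|_B$ for the norm in $L^2(B)$.

\begin{lem}[Weighted inequality]\label{lem:weight}
Assume that $H\ge0$ and that all proper clusters are subcritical. Let $1<\beta<\mu$. Then there are a ball $B$ and a constant $M$ such that for all $u\in H^1(X)$ and all $r>0$
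\begin{equation}\label{eq:weight}
\int\frac{|x|^{2\beta-2}}{r^{2\beta}+|x|^{2\beta}}\,u^2\le M\big(h[u]+r^{-2\beta}\|u\|_B^2\big).
\end{equation}
\end{lem}

\begin{proof}
Every $x\ne0$ is regular. Fix $\alpha\in(\beta,\mu)$ and take $R$ from Lemma \ref{lem:infinity} with $\Gamma=X$ and $\rho=|x|$. Let $B=\{|x|\le2R\}$, and let $\zeta\ge0$ be smooth, equal to $0$ for $|x|\le R$ and to $1$ outside $B$. Define $\theta:X\to[0,\pi/2)$ by
\[
\tan\theta=\zeta(x)\,(|x|/r)^\beta .
\]
Outside $B$ we have $|\nabla\theta|=\beta|x|^{-1}\sin\theta\cos\theta$. On $B$ we have $|\nabla\theta|\le Mr^{-\beta}$. Apply \eqref{eq:IMS}, using $H\ge0$ for $u\cos\theta$ and Lemma \ref{lem:infinity} for $u\sin\theta$:
\[
h[u]\ge\int\Big(\alpha^2\frac{\sin^2\theta}{|x|^2}-|\nabla\theta|^2\Big)u^2
\ge(\alpha^2-\beta^2)\int_{X\setminus B}\frac{\sin^2\theta}{|x|^2}\,u^2-Mr^{-2\beta}\|u\|_B^2 .
\]
The weight in \eqref{eq:weight} equals $|x|^{-2}\sin^2\theta$ outside $B$ and is at most $Mr^{-2\beta}$ on $B$.
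\end{proof}

\subsection{Proof of Theorem \ref{thm:virtual}}
All proper clusters are subcritical, and for small $\gamma>0$ they remain so when $V$ is replaced by $V/(1-\gamma)$. By Lemma \ref{lem:infinity}, the form $h[u]-\gamma\|\nabla u\|^2$ is therefore non-negative on functions supported outside some ball. By \eqref{eq:form} it is bounded below on $H^1(X)$. Apply the IMS formula to this form, with two cut-offs of which one has compact support and the other vanishes on that ball. For a larger ball $B$ we obtain
\begin{equation}\label{eq:gradient}
\|\nabla u\|^2\le M\big(h[u]+\|u\|_B^2\big),\qquad u\in H^1(X).
\end{equation}
Fix $\beta\in(1,\mu)$ and enlarge $B$ so that \eqref{eq:weight} holds too.

\emph{Existence.}
Since $H$ has a virtual level, there are $u_n\ne0$ with $h[u_n]\le n^{-1}\|\nabla u_n\|^2$. For large $n$, \eqref{eq:gradient} gives $\|\nabla u_n\|^2\le2M\|u_n\|_B^2$. We may thus normalize $\|u_n\|_B=1$. Then $\|\nabla u_n\|$ is bounded and $h[u_n]\to0$. Along a subsequence, $u_n\to\varphi_0$ in $L^2_{\mathrm{loc}}$ and $\nabla u_n\to\nabla\varphi_0$ weakly in $L^2$, with $\|\varphi_0\|_B=1$.

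Insert $u_n$ in \eqref{eq:weight} and let $n\to\infty$, using Fatou's lemma. Then multiply by $r^{2\beta}$ and let $r\to\infty$. The result is
\begin{equation}\label{eq:moment}
|x|^{\beta-1}\varphi_0\in L^2(X),
\end{equation}
so $\varphi_0\in H^1(X)$. For $v\in C_c^\infty(X)$,
\[
|h(\varphi_0,v)|=\lim|h(u_n,v)|\le\lim h[u_n]^{1/2}h[v]^{1/2}=0.
\]
Hence $H\varphi_0=0$. For potentials of relative form bound zero, an eigenvalue at the bottom of the spectrum of $-\Delta+V$ is simple (see \cite{Goelden} and \cite[Section XIII.12]{RS}). So $\varphi_0$ spans the kernel of $H$.

\emph{The gap.}
If \textbf{(ii)} were false, we could choose the $u_n$ above with $\langle\nabla u_n,\nabla\varphi_0\rangle=0$. Their limit would be a non-zero multiple of $\varphi_0$ with gradient orthogonal to $\nabla\varphi_0$, which is impossible.

\emph{Decay.}
By simplicity, \eqref{eq:moment} holds for every $\beta\in(1,\mu)$. Let $w=\min(|x|,k)^\beta$. The identity $h(\varphi_0,w^2\varphi_0)=0$ gives
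\[
h[w\varphi_0]=\|\varphi_0\nabla w\|^2\le\beta^2\||x|^{\beta-1}\varphi_0\|^2 .
\]
By \eqref{eq:gradient}, $\|\nabla(w\varphi_0)\|$ is bounded as $k\to\infty$, so $|x|^\beta\nabla\varphi_0\in L^2(X)$. Taking $\beta>\alpha$ yields \textbf{(i)}. Here we use that for $\alpha>0$ the function $|x|^{\alpha-1}\varphi_0$ is square integrable near the origin, by the inequalities of H\"older and Sobolev. \qed

\section{Absence of the Efimov effect}\label{sec:efimov}

We now turn to the main theorem.

\begin{thm}[Finiteness of the discrete spectrum]\label{thm:main}
Let $d=1$ and $N\ge4$, or $d=2$ and $N\ge5$. Let the potentials $V_{ij}\ne0$ satisfy \eqref{eq:form} and \eqref{eq:decay}. Suppose that for every cluster $C$ of $N-1$ particles we have $H_C\ge0$ and
\[
\ess(H_C+\varepsilon\Delta)=[0,\infty)\qquad\text{for some }\varepsilon\in(0,1).
\]
Then the discrete spectrum of $H$ is finite.
\end{thm}

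\begin{rem}
In \cite{BBV} the $V_{ij}$ are assumed to be operator bounded with relative bound zero, which implies \eqref{eq:form}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:finite} it is enough to find $c,\delta,R>0$ such that
\begin{equation}\label{eq:goal}
h[u]\ge\frac c2\int|x|^{-2-\delta}u^2\qquad\text{if $u$ is supported in }\{|x|\ge R\}.
\end{equation}
Let $C_k$ be the cluster of all particles except the $k$-th. Write $x=q_k+\xi_k$ with $q_k\in X_{C_k}$ and $\xi_k\in X_{C_k}^\perp\cong\R^d$, and put $\rho=\min_k|q_k|$.

By the remark after \eqref{eq:ess}, applied to the $C_k$, all clusters of at most $N-2$ particles are subcritical. Moreover, $\mu_{C_k}>1$ by Lemma \ref{lem:hardy}. So Lemma \ref{lem:weight} applies to each $C_k$. The weight in \eqref{eq:weight} is at least $\frac12|x|^{-2}$ for $|x|\ge r$. Hence \eqref{eq:key} holds for all $C=C_k$, with common constants $\beta>1$, $M$ and $0<c<1/N$. Set $\delta=\min(\nu,2\beta-2)$.

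\emph{The partition of unity.}
If $x\ne0$ and $q_k=0$, then the particles of $C_k$ coincide and the $k$-th particle is elsewhere. In particular, $q_l\ne0$ for $l\ne k$. By compactness of the unit sphere we can fix $\kappa\in(0,\frac12)$ so small that the cones
\[
K_k=\{|q_k|\le\kappa|x|\}
\]
meet only at the origin, and $|x|\le M|x_k-x_j|$ on $K_k$ for all $j\ne k$. On $K_k$ we then have $\rho=|q_k|$ and $|x|/2\le|\xi_k|\le|x|$.

Define $\eta>0$ by $4\eta^2=c/2$, and put $\kappa'=\kappa e^{-\pi/(2\eta)}$ and $\Gamma=\{\rho\ge\kappa'|x|\}$. Let
\[
\theta=\eta\ln\frac{\rho}{\kappa'|x|}\qquad\text{for }\kappa'|x|\le\rho\le\kappa|x|,
\]
with $\theta=0$ outside $\Gamma$ and $\theta=\pi/2$ for $\rho\ge\kappa|x|$. Then $|\nabla\theta|\le2\eta/\rho$ on $\Gamma$, and $\nabla\theta=0$ elsewhere. All parameters except $R\ge2$ are now fixed, and no constant below depends on $R$.

For $u$ as in \eqref{eq:goal}, put $u_0=u\sin\theta$ and $u_k=\mathbf 1_{K_k}u\cos\theta$. These functions lie in $H^1(X)$, and $\sum_{k=0}^Nu_k^2=u^2$. By \eqref{eq:IMS},
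\begin{equation}\label{eq:split}
h[u]\ge\sum_{k=0}^Nh[u_k]-\frac c2\int_\Gamma\frac{u^2}{\rho^2}.
\end{equation}

\emph{The term $k=0$.}
At a non-zero point of $\Gamma$ at most $N-2$ particles coincide, so the point is regular. For $v\in C_c^\infty(\Omega)$ and fixed $\xi_k$ we have $v(\cdot,\xi_k)\in C_c^\infty(\Omega_{C_k})$. Since $\mu_{C_k}>1$,
\[
\|v/\rho\|^2\le\sum_{k=1}^N\||q_k|^{-1}v\|^2\le N\|\nabla v\|^2 .
\]
As $c<1/N$ and $u_0$ is supported in $\Gamma$, Lemma \ref{lem:infinity} gives for large $R$
\begin{equation}\label{eq:outer}
h[u_0]\ge c\int_\Gamma\frac{u_0^2}{\rho^2}.
\end{equation}

\emph{The terms $k\ge1$.}
Write $q=q_k$ and $\xi=\xi_k$. For large $R$ we have $|V-V_{C_k}|\le M|\xi|^{-2-\nu}$ on the support of $u_k$. For each fixed $\xi$ apply \eqref{eq:key} to $u_k(\cdot,\xi)$ with $r=\kappa'|\xi|$. Since $|q|\ge r$ on $\Gamma$, we obtain
\[
h[u_k]\ge c\int_\Gamma\frac{u_k^2}{\rho^2}+\|\nabla_\xi u_k\|^2-M\int|\xi|^{-2-\delta}u_k^2 .
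\]
The function $u_k$ vanishes for $|\xi|<R/2$. By Lemma \ref{lem:hardy} \textbf{(ii)}, the kinetic term is at least $(M+1)\int|\xi|^{-2-\delta}u_k^2$ when $R$ is large. Thus
\begin{equation}\label{eq:inner}
h[u_k]\ge c\int_\Gamma\frac{u_k^2}{\rho^2}+\int|x|^{-2-\delta}u_k^2 .
\end{equation}

Inserting \eqref{eq:outer} and \eqref{eq:inner} in \eqref{eq:split}, we find
\[
h[u]\ge\frac c2\int_\Gamma\frac{u^2}{\rho^2}+\int|x|^{-2-\delta}u^2\cos^2\theta .
\]
Since $\rho\le|x|$, and $\cos\theta=1$ outside $\Gamma$, this implies \eqref{eq:goal}.
\end{proof}

\begin{rem}
\begin{enumerate}
\item[\textbf{(i)}] The assumption $V_{ij}\ne0$ was used only for $d=1$, in Step 3 of the proof of Lemma \ref{lem:infinity}.
\item[\textbf{(ii)}] For $d=2$ and $N=4$ we have $\mu_{C_k}=1$. No $\beta>1$ is then available, and the proof does not cover this case, which is also excluded in \cite{BBV}.
\end{enumerate}
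\end{rem}

\appendix
\section{Elementary Hardy inequalities}

\begin{lem}\label{lem:hardy}
\begin{enumerate}
\item[\textbf{(i)}] We have $\mu\ge N-2$ for $d=2$, and $\mu\ge(N-1)/2$ for $d=1$. For $d=1$ and $N=3$ we have $\mu>1$.
\item[\textbf{(ii)}] Let $d\in\{1,2\}$ and $\delta,b>0$. If $f\in H^1(\R^d)$ vanishes for $|\xi|<b$, then
\[
\int|\xi|^{-2-\delta}f^2\le M_\delta\,b^{-\delta}\|\nabla f\|^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{(i)} Let $n=\dim X=d(N-1)$, and let $\lambda\ge0$ be the lowest Dirichlet eigenvalue of the part of the unit sphere lying in $\Omega$. Polar coordinates and the radial Hardy inequality give $\mu^2\ge(n-2)^2/4+\lambda$. This settles $d=2$. For $d=1$ each component of this spherical domain lies in a hemisphere, so $\lambda\ge n-1$ and $\mu\ge n/2$. If moreover $N=3$, the components are arcs of length less than $\pi$, so $\lambda>1$.

\textbf{(ii)} By scaling we may take $b=1$. Along each ray from the origin,
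\[
f(s)^2\le\int_1^st^{1-d}\dd t\int_1^\infty f'(t)^2\,t^{d-1}\dd t .
\]
Multiply by $s^{d-3-\delta}$ and integrate over $s>1$ and over the directions. The integral in $s$ converges for $d=1,2$.
\end{proof}

\section{A criterion for finiteness of the discrete spectrum}

The following criterion is due to Zhislin \cite{Zhislin}; see also \cite[Lemma C.1]{BBV}.

\begin{lem}\label{lem:finite}
Let $W$ be continuous and strictly positive on $\{|x|\ge R\}$. Suppose that $h[u]\ge\int Wu^2$ for all $u\in H^1(X)$ supported in this set. Then the discrete spectrum of $H$ is finite.
\end{lem}

\begin{proof}
Let $\theta:X\to[0,\pi/2]$ be smooth, with $\theta=0$ for $|x|\le R$ and $\theta=\pi/2$ for $|x|\ge2R$. Where $\cos\theta=0$, the function $\theta$ is maximal, so $|\nabla\theta|^2=0<W\sin^2\theta$. By compactness of the shell $R\le|x|\le2R$, there is therefore $M$ such that
\[
|\nabla\theta|^2\le W\sin^2\theta+M\cos^2\theta .
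\]
For $u\in H^1(X)$ put $w=u\cos\theta$. Then \eqref{eq:IMS} and \eqref{eq:form} give
\[
h[u]\ge h[w]-M\|w\|^2\ge\tfrac12\|\nabla w\|^2-M'\|w\|^2 .
\]
The right-hand side is non-negative if $w$ is orthogonal to the Dirichlet eigenfunctions of the ball $\{|x|<2R\}$ with eigenvalues below $2M'$. These are finitely many linear conditions on $u$, so the negative spectral subspace of $H$ has finite dimension. Since $[0,\infty)\subset\ess(H)$, the lemma follows.
\end{proof}

\end{document}
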